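\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator\FSym{FSym}
\DeclareMathOperator\FAlt{FAlt}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\supp{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{not*}{Notation}

\begin{document}
\title{Invariable generation, 2-transitivity and the Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox proved that, for $n\ge2$, the Houghton group $H_n$ has an invariable generating set of size $d(H_n)$, and that every group commensurable to $H_n$ is finitely invariably generated. This note gives a short proof of both results. We choose permutations whose conjugates always generate a 2-transitive group, for a reason that can be read off from their orbits. One commutator identity then supplies all 3-cycles.
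\end{abstract}
\maketitle

\section{Introduction}
A subset $S$ of a group $G$ \emph{invariably generates} $G$ if no proper subgroup of $G$ contains a conjugate of every element of $S$. We call $G$ \emph{IG} if it has such a subset, and \emph{FIG} if it has a finite one. Finitely generated abelian groups are clearly FIG. So are finite groups, by Jordan's observation that a finite group is not covered by the conjugates of a proper subgroup. The term invariable generation is due to Dixon \cite{Dixon}, and the theory for infinite groups was developed by Wiegold \cite{W1,W2} and by Kantor, Lubotzky and Shalev \cite{KLS}.

Neither property passes to finite index subgroups in general, by work of Minasyan \cite{Min} and of Goffer and Lazarovich \cite{GL}. The groups $H_n$ of Houghton \cite{Hou} behave better. Wiegold \cite{W2} showed that $H_3$ is IG, and Cox \cite{Cox} showed that all finite index subgroups of $H_2,H_3,\ldots$ are FIG. Our purpose is to give a simpler proof of Cox's theorems.

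\begin{not*}
Permutations act on the right, and $g^h:=h^{-1}gh$. For $g\in\Sym(X)$, the set of points moved by $g$ is $\supp(g)$, and the \emph{orbits of $g$} are those of $\langle g\rangle$. Permutations with finite support are \emph{finitary}. They form the group $\FSym(X)$, and the even ones form $\FAlt(X)$. A set $A$ \emph{almost contains} $B$ if $B\setminus A$ is finite, and two sets are \emph{almost equal} if each almost contains the other.
\end{not*}

Recall that, for infinite $X$, the group $\FAlt(X)$ is simple and is generated by the 3-cycles.

\begin{defn*}
Let $n\ge2$ and $\N:=\{1,2,\ldots\}$, and let $X_n$ be the union of the rays $R_i:=\{i\}\times\N$ for $1\le i\le n$. The \emph{Houghton group} $H_n$ consists of those $g\in\Sym(X_n)$ for which there is a vector $\underline t(g)=(t_1(g),\ldots,t_n(g))\in\Z^n$ with $(i,m)g=(i,m+t_i(g))$ for all but finitely many $(i,m)\in X_n$.
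\end{defn*}

\begin{not*}
For $2\le i\le n$, let $g_i$ be the infinite cycle
\[
g_i:=\big(\ldots\;(i,2)\;(i,1)\;(1,1)\;(1,2)\;\ldots\big),
\]
and let $a:=g_2g_3\cdots g_n$.
\end{not*}

The map $\underline t$ is a homomorphism with kernel $\FSym(X_n)$. Its image is the group of vectors with sum zero, which has basis $\underline t(g_2),\ldots,\underline t(g_n)$. See \cite{ABM} for these standard facts and for the equivalent definition of $H_n$ by generators. Iterating $a$ carries every point into $R_1$, where $a$ acts as translation by $n-1$. Hence $a$ has finitely many orbits, and they are all infinite.

We can now state the two results of \cite{Cox}. As usual, $d(G)$ is the least size of a generating set of $G$.

\begin{theorem}\label{A}
For every $n\ge2$, the group $H_n$ is invariably generated by a set of size $d(H_n)$. In particular, it is FIG.
\end{theorem}

\begin{theorem}\label{B}
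Let $n\ge 2$. If $G$ is commensurable to $H_n$, that is, if $G$ and $H_n$ have isomorphic subgroups of finite index, then $G$ is FIG.
\end{theorem}

Theorem \ref{A} is proved in Section 2. For Theorem \ref{B} we use the following known lemma, whose proof we recall.

\begin{lem*}[{\cite[Lemma 2.8]{KLS}}]
If $N\trianglelefteq G$ and both $N$ and $G/N$ are FIG, then $G$ is FIG.
\end{lem*}
\begin{proof}
Take a finite invariable generating set $S$ for $N$, together with lifts of the elements of one for $G/N$. If $K\le G$ contains a conjugate of each of these elements, then $G=NK$. Given $s\in S$ with $s^g\in K$, write $g=uk$ with $u\in N$ and $k\in K$, so that $s^u\in K$. It follows that $N\le K$, and so $K=G$.
\end{proof}

This reduces Theorem \ref{B} to a statement about a single permutation, which we prove in Section 3.

\begin{prop*}
Suppose that $h\in\Sym(X)$ has exactly $m$ orbits, all infinite, where $3\le m<\infty$. Then $\langle\FAlt(X),h\rangle$ is FIG.
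\end{prop*}

\begin{proof}[Proof of Theorem \ref{B} from the Proposition]
Passing to a normal core, we see that $G$ has a normal subgroup of finite index that is isomorphic to a finite index subgroup $U$ of $H_n$. We identify the two. The infinite simple group $\FAlt(X_n)$ has no proper subgroup of finite index, so it lies in $U$. Choose $v\ge3$ with $h:=a^v\in U$. Each orbit of $a$ splits into $v$ infinite orbits of $h$, so the Proposition shows that the first term of the series
\[
\langle\FAlt(X_n),h\rangle\;\trianglelefteq\;\langle U\cap\FSym(X_n),h\rangle\;\trianglelefteq\;U\;\trianglelefteq\;G
\]
is FIG. The first inclusion has index at most 2. The second is normal with finitely generated abelian quotient, because $\underline t$ embeds $U/(U\cap\FSym(X_n))$ in $\Z^n$. The third has finite index. Now apply the Lemma three times.
\end{proof}

The proof in \cite{Cox}, the only earlier one known to us, works with the finite index subgroups $\langle g_2^v,\ldots,g_n^v,\FAlt(X_n)\rangle$. Most of its effort goes into moving an unknown 3-cycle to a prescribed position by explicit conjugations, with separate arguments for these subgroups, for $H_2$, and for $H_n$ with $n\ge3$. We replace all three arguments by one observation (Lemma \ref{twotrans}). If the elements that force transitivity are chosen to have fixed points, then they can all be conjugated into one point stabiliser, where they force transitivity a second time.

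Several ingredients are adapted from \cite{Cox}: the element $a$, the use of a permutation with exactly one fixed point (there for $H_2$), the parity argument in Lemma \ref{odd}, and the idea of reconnecting infinite orbits by a finitary permutation. Lemma \ref{alt} is an easy case of the Jordan--Wielandt theorem, and we prove it by the classical commutator trick; see \cite[Section 3.3]{DM}. A generalisation of that theorem is used in \cite{CKM} to study finiteness properties of subgroups of $H_n$.

\section{Invariable generation of $H_n$}
We begin with two lemmas about an arbitrary infinite set $X$. Both will be used again in Section 3.

\begin{defn}
A permutation of $X$ is \emph{pinned} if it fixes exactly one point and its other orbits are all infinite. A subset $T$ of a group $K\le\Sym(X)$ is \emph{connecting} in $K$ if
\begin{enumerate}
\item[i)] each element of $T$ has a fixed point; and
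\item[ii)] every subgroup of $K$ that contains a $K$-conjugate of each element of $T$ has a cofinite orbit on $X$.
\end{enumerate}
\end{defn}

\begin{lem}\label{twotrans}
If $K\le\Sym(X)$ contains a connecting set, a pinned element, and an element with no finite orbit, then $K$ is 2-transitive.
\end{lem}
\begin{proof}
A cofinite orbit of a group meets, and hence contains, every infinite orbit of each element of that group. Since $K$ has a cofinite orbit by (ii), and an element with no finite orbit, it is transitive.

Let $x$ be the point fixed by the pinned element. By (i) and transitivity, the stabiliser $K_x$ contains a $K$-conjugate of each element of the connecting set. So $K_x$ also has a cofinite orbit. As $K_x$ contains the pinned element, this orbit is $X\setminus\{x\}$.
\end{proof}

\begin{lem}\label{alt}
If $K\le\Sym(X)$ is 2-transitive and contains a pinned element and a non-trivial finitary element, then $\FAlt(X)\le K$.
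\end{lem}
\begin{proof}
We first note that
\begin{equation}\label{comm}
\text{if $\sigma,\tau\in K$ and $\supp(\sigma)\cap\supp(\tau)=\{x\}$, then $(x\;\,x\sigma\;\,x\tau)\in K$.}
\end{equation}
Indeed, $\tau$ agrees with $\rho:=(x\;\,x\tau)$ on $\supp(\sigma)$, so $\sigma^\tau=\sigma^\rho$. Thus $K$ contains $\sigma^{-1}\sigma^\tau=\rho^\sigma\rho=(x\sigma\;\,x\tau)(x\;\,x\tau)$, which is the inverse of the stated 3-cycle.

Let $c\in K$ be pinned, with fixed point $x$. By transitivity there is a finitary $\sigma\in K$ with $y:=x\sigma\ne x$. The finitely many points of $\supp(\sigma)\setminus\{x\}$ lie on infinite orbits of $c$, so for all large $k$ the supports of $\sigma$ and $c^{-k}\sigma c^k$ meet only in $x$. By \eqref{comm}, we have $(x\;\,y\;\,yc^k)\in K$ for all large $k$.

By 2-transitivity, for any $p\ne q$ there are therefore infinitely many $u$ with $(p\;q\;u)\in K$. Given distinct $p,q,r\in X$, choose $(p\;q\;u)$ and $(p\;r\;w)$ in $K$ with $p,q,r,u,w$ all distinct. Then \eqref{comm} gives $(p\;q\;r)\in K$.
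\end{proof}

We now fix $n\ge2$ and describe our invariable generating set for $H_n$.

\begin{not*}
Let $\pi$ be the transposition $((2,1)\;(2,2))$, and put
\[
b:=g_2\,g_3^2\cdots g_n^2\,\pi,\qquad S:=\{a,b\}\cup\{g_i : 4\le i\le n\}.
\]
For $n=2$ this means that $a=g_2$ and $b=g_2\pi$. Let $K$ be any subgroup of $H_n$ that contains a conjugate $s'$ of each $s\in S$.
\end{not*}

The group $H_n$ is not cyclic and maps onto $\Z^{n-1}$, so $d(H_n)\ge\max\{2,n-1\}=|S|$. Theorem \ref{A} will thus follow once we show that $K=H_n$.

\begin{lem}\label{odd}
We have $\underline t(K)=\underline t(H_n)$, and $K$ contains an odd finitary permutation.
\end{lem}
\begin{proof}
Conjugation preserves $\underline t$, so $\underline t(K)$ contains $\underline t(S)$. It therefore contains $\underline t(g_2)=2\underline t(a)-\underline t(b)$ and, if $n\ge3$, also $\underline t(g_3)=\underline t(a)-\sum_{i\ne3}\underline t(g_i)$. This proves the first claim.

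For the second, we work modulo $\FAlt(X_n)$. The image of $\FSym(X_n)$ is a normal subgroup of order 2, so it is central. If $n=2$, then $H_2/\FAlt(X_2)$ is consequently abelian, and $(a')^{-1}b'\equiv a^{-1}b=\pi$. If $n\ge3$, use the first claim to choose $f_i\in K\cap g_i\FSym(X_n)$ for $i=2,3$. Then
\[
f_2f_3f_2^{-1}f_3^{-1}\equiv g_2g_3g_2^{-1}g_3^{-1}=((2,1)\;(3,1)).\qedhere
\]
\end{proof}

\begin{lem}
The subgroup $K$ is all of $H_n$.
\end{lem}
\begin{proof}
Iterating $g_2g_3^2\cdots g_n^2$ carries every point into $R_1$ and then outwards along $R_1$. The element $b$ differs from this permutation only in that it fixes $(2,2)$ and sends $(2,3)$ to $(2,1)$. So $b$ is pinned, and each of its infinite orbits meets $R_1$ in an infinite set. Every $H_n$-conjugate of $b$ has these two properties as well, since elements of $H_n$ map $R_1$ to sets almost equal to $R_1$.

Next, $K$ contains an element $f$ that has a fixed point and satisfies $t_1(f)=1$. For $n=2$ take $f=b'$. For $n\ge3$ take any $f\in K$ with $\underline t(f)=\underline t(g_2)$; it fixes all but finitely many points of $R_3$. Every $H_n$-conjugate of $f$ also has $t_1=1$, and so has an orbit that almost contains $R_1$. That orbit meets every infinite orbit of any $H_n$-conjugate of $b$, so the two conjugates generate a group with an orbit missing at most one point. Hence $\{b',f\}$ is connecting in $K$.

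As $b'$ is pinned and $a'$ has no finite orbit, $K$ is 2-transitive by Lemma \ref{twotrans}. It contains an odd finitary permutation by Lemma \ref{odd}. So it contains $\FAlt(X_n)$ by Lemma \ref{alt}, and then all of $\FSym(X_n)=\ker\underline t$. Since $\underline t(K)=\underline t(H_n)$, we have $K=H_n$.
\end{proof}

Theorem \ref{A} is now proved.

\section{Invariable generation for cyclic extensions of $\FAlt(X)$}
It remains to prove the Proposition. Let $h$ and $m$ be as in its statement, and let $W:=\langle\FAlt(X),h\rangle$.

\begin{not*}
Choose points $x_1,\ldots,x_m$, one from each orbit of $h$. The \emph{past} and the \emph{future} of $x_i$ are $P_i:=\{x_ih^k : k<0\}$ and $F_i:=\{x_ih^k : k>0\}$. For $i\ne j$, let
\[
s_{ij}:=h\cdot(x_ih\;\;x_i\;\;x_j)\in W.
\]
\end{not*}

The element $s_{ij}$ fixes $x_i$, sends $x_ih^{-1}$ to $x_j$, sends $x_jh^{-1}$ to $x_ih$, and agrees with $h$ elsewhere. Its orbits are therefore
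\begin{equation}\label{orbits}
\{x_i\},\qquad P_i\cup\{x_j\}\cup F_j,\qquad P_j\cup F_i,\qquad P_k\cup\{x_k\}\cup F_k\quad(k\ne i,j).
\end{equation}
In particular, $s_{ij}$ is pinned.

\begin{lem}\label{connect}
If $L\le W$ contains a $W$-conjugate of each $s_{ij}$, then $L$ has a cofinite orbit.
\end{lem}
\begin{proof}
Let $1\le i,j\le m$. By \eqref{orbits}, the set $P_i\cup F_j$ lies in a single orbit of some $s_{kl}$; for $i=j$ this uses $m\ge3$. Every element of $W$ maps $P_i\cup F_j$ to an almost equal set, because $h$ and all finitary permutations do. So each $W$-conjugate of $s_{kl}$ has an orbit that almost contains $P_i\cup F_j$, and hence $L$ has such an orbit $O_{ij}$. Now $O_{ij}$ and $O_{i1}$ share points of $P_i$, while $O_{i1}$ and $O_{11}$ share points of $F_1$. Thus all the $O_{ij}$ coincide. This orbit almost contains every past and every future, so it is cofinite.
\end{proof}

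\begin{lem}
The finite set $\{h\}\cup\{s_{ij} : i\ne j\}$ invariably generates $W$.
\end{lem}
\begin{proof}
Suppose that $K\le W$ contains $W$-conjugates $h'$ and $s_{ij}'$ of these elements. Then $h'$ has no finite orbit, and the $s_{ij}'$ are pinned. By Lemma \ref{connect}, the $s_{ij}'$ form a connecting set in $K$. So $K$ is 2-transitive by Lemma \ref{twotrans}.

Since $W/\FAlt(X)$ is abelian, both $h'$ and $s_{12}'$ lie in the coset $h\FAlt(X)$. They are distinct, as only one of them has a fixed point. Thus $(h')^{-1}s_{12}'$ is a non-trivial finitary element of $K$, and Lemma \ref{alt} gives $\FAlt(X)\le K$. Finally $h\in h'\FAlt(X)\subseteq K$, so $K=W$.
\end{proof}

This establishes the Proposition, and with it Theorem \ref{B}.

\end{document}
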